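\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ell}{\mathrm{Ell}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Thin sprays and propagation of the Oka property]{Thin sprays and propagation\\of the Oka property}
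\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q56, 32H02, 32E30, 30C85}
\keywords{Oka manifold, ellipticity, dominability, entire curve}

\begin{abstract}
By a theorem of Kusakabe, Oka manifolds are characterized by Gromov's condition $\Ell_1$.
We replace the entire sprays in this condition by sprays over points which are defined only on polynomially thin neighborhoods of linear subspaces.
The existence at each point of two transverse sprays with decay exponents $a$ and $b$ characterizes Oka manifolds if and only if $ab\leq1$.
For a manifold which is dominable at one point, no bound on the exponents is needed.
It follows that a dominable blowup of a complex torus is Oka, which answers a question of Wu and Zhou.
We also show that dominability does not imply the Oka property, even if the manifold is Oka-1, or if it is dominable outside a set of Hausdorff codimension one.
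\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Modern Oka theory goes back to Gromov \cite{Gro}, who derived the Oka principle from the existence of dominating sprays.
Its central notion is due to Forstneri\v{c} (see \cite{For}).
Our manifolds are connected and second countable, and $n$ is the dimension of the complex manifold $Y$.

\begin{defn}\label{defn:oka}
We call $Y$ an {\em Oka manifold} if, for every compact convex set $K\subset\C^m$, each map to $Y$ which is holomorphic near $K$ is a uniform limit on $K$ of entire maps $\C^m\to Y$.
We call $Y$ {\em dominable at $y\in Y$} if some holomorphic map $F:\C^n\to Y$ with $F(0)=y$ is locally biholomorphic at $0$.
The open set of all such $y$ is denoted by $\Omega(Y)$, and $Y$ is {\em dominable} if $\Omega(Y)\neq\emptyset$.
\end{defn}

Gromov's Condition $\Ell_1$ asks that every holomorphic map $X\to Y$ from a Stein manifold extend to a holomorphic map $X\times\C^N\to Y$ which is a submersion in the second variable along $X\times\{0\}$.
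Kusakabe \cite{Kus} proved that this is equivalent to the Oka property, and deduced that the Oka property is Zariski local.
Building on OpenAI's work on K3 surfaces \cite{OAI}, An, Du, Guo, Wang and Xie \cite{ADGWX} showed that the case where $X$ is a point suffices.
Thus $Y$ is Oka if and only if $\Omega(Y)=Y$.
They even allow $Y\setminus\Omega(Y)$ to be a set of zero $(2n-1)$-dimensional Hausdorff measure.
Their most general criterion asks, near each point outside such a set, for families of discs whose radii tend to infinity while the parameter domain stays fixed.

In this paper the parameter domain is allowed to shrink.

\begin{defn}\label{defn:thin}
Let $a,b\geq0$.
A {\em thin spray of exponent $a$} at $y\in Y$ is a holomorphic map
\[
s:\{(t,w)\in\C^k\times\C^m:|w|<(1+|t|)^{-a}\}\to Y\qquad(k,m\geq0)
\]
which sends the origin to $y$ and is a submersion there.
Its {\em core space} is $\dd s_0(\C^k\times\{0\})\subset\T_yY$.
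If $k=1$, the entire curve $s(\cdot,0)$ is called {\em tempered} (of exponent $a$).
We say that $Y$ satisfies {\em Condition $\Ell(a,b)$} if at each $y\in Y$ there are two thin sprays, of exponents $a$ and $b$, whose core spaces together span $\T_yY$.
\end{defn}

Dominability at $y$ is the case $m=0$.
For $a>0$, all nonconstant entire curves in the domain of $s$ lie in $\C^k\times\{0\}$.
On a surface, for instance, Condition $\Ell(1,1)$ asks only for two transverse entire curves through each point, each with a neighborhood of width about $1/|t|$.
Our first main theorem determines when such data imply the Oka property.

\begin{thm}[Characterization by thin sprays]\label{thm:main}
Let $a,b\geq0$ and $ab\leq1$.
The following conditions on a complex manifold $Y$ are equivalent:
\begin{enumerate}
\item $Y$ is an Oka manifold.
\item $Y$ satisfies Condition $\Ell(a,b)$.
\item $Y$ is dominable at one point, and each tangent space $\T_yY$ is spanned by the core spaces of thin sprays at $y$ of arbitrary exponents.
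\end{enumerate}
For every pair $(a,b)$ with $ab>1$, there is a manifold which satisfies Condition $\Ell(a,b)$ and is not dominable, hence not Oka.
\end{thm}

The proof rests on the criterion of \cite{ADGWX} and on our second main theorem.

\begin{thm}[Propagation principle]\label{thm:propagation}
For any complex manifold $Y$, the connected components of $\Omega(Y)$ are Oka, and every tempered curve which meets $\Omega(Y)$ is contained in $\Omega(Y)$.
\end{thm}

Here the polynomial decay of the width cannot be replaced by any superpolynomial decay (Example \ref{ex:rate}).
The advantage of tempered curves is that their neighborhoods can avoid periodic analytic sets of codimension two.
This gives classes of manifolds for which Condition $\Ell_1$ needs to be checked for just one constant map.

\begin{cor}\label{cor:torus}
In each of the following cases, $Y$ is Oka if and only if it is dominable:
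\begin{enumerate}
\item $Y$ is compact and is the target of a dominant meromorphic map from a complex torus.
\item $Y$ is a compact K\"ahler manifold of maximal Albanese dimension.
\item $Y$ is the complement of a closed analytic subset of codimension at least two in a complex torus.
\end{enumerate}
\end{cor}

Wu and Zhou \cite[Theorem 1.2]{WZ} constructed a smooth projective family of blowups of an abelian variety whose fibers are dominable over one nonempty open set of parameters and are not dominable over another.
They left open whether the dominable fibers are Oka.
By Corollary \ref{cor:torus}, they are.

One may hope to replace the thin sprays in Theorem \ref{thm:main}\,(3) by a purely qualitative hypothesis.
The natural candidates are that $\Omega(Y)$ has full measure, and that $Y$ is {\em Oka-1}, which means that maps from open Riemann surfaces to $Y$ satisfy the Oka principle with approximation and jet interpolation \cite{AF}.
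Neither suffices.

\begin{thm}\label{thm:examples}
Let $n\geq2$.
\begin{enumerate}
\item There is a closed discrete set $S\subset\C^n$ such that $\C^n\setminus S$ is dominable and Oka-1, but not Oka.
\item There are a domain $Y\subset\C^n$ and a relatively closed set $E\subset Y$ of Hausdorff dimension $2n-1$ such that $Y\setminus E$ is Oka, but $Y$ is not.
\end{enumerate}
\end{thm}

By (2), the dimension $2n-1$ in the theorem of \cite{ADGWX} quoted above is optimal.
Both examples are noncompact, and we have not been able to decide the following question in general.

\begin{prob}
Is every dominable compact complex manifold Oka?
\end{prob}

Section \ref{sec:propagation} proves the propagation principle, and Section \ref{sec:main} uses it to prove Theorem \ref{thm:main}.
Corollary \ref{cor:torus} is obtained in Section \ref{sec:applications}, and the examples of Theorem \ref{thm:examples} are constructed in Section \ref{sec:examples}.
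The appendix provides the discrete set needed for the case $ab>1$.

\section{Proof of Theorem \ref{thm:propagation}}\label{sec:propagation}

A {\em local spray} at $y\in Y$ is a holomorphic map $h:V\times\C\to Y$, where $V$ is an open neighborhood of $y$ and $h(v,0)=v$ for $v\in V$.
Its {\em field} is the vector field $v\mapsto\partial_th(v,0)$.
Let $\cD_y\subset\T_yY$ be spanned by the values at $y$ of the fields of all local sprays at $y$, and set
\[
Y_0=\{y\in Y:\cD_y=\T_yY\}.
\]
This set is open.
It contains $\Omega(Y)$, since a map $F$ as in Definition \ref{defn:oka} gives the local sprays $F(F^{-1}(v)+te)$, $e\in\C^n$.
We use the following result.

\begin{thm}[{\cite[Theorems 1.3 and 1.8, Lemma 2.1]{ADGWX}}]\label{thm:adgwx}
If $Y\setminus Y_0$ is empty, or more generally has zero $(2n-1)$-dimensional Hausdorff measure, then $Y$ is Oka.
\end{thm}

The idea of the next lemma is to puncture a tempered curve at a point of $\Omega(Y)$ and to let its deformations have a pole there.
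The pole compensates for the decay at infinity.
Local sprays are then read off from first jets, as is done for very free rational curves in \cite{ADGWX}.

\begin{lem}\label{lem:puncture}
Let $g:\C\to Y$ be tempered of integer exponent $N\geq0$.
Assume that either
\begin{enumerate}
\item[(i)] $N=0$ and $g(\C)$ meets $Y_0$, or
\item[(ii)] $g(\C)$ meets $\Omega(Y)$.
\end{enumerate}
Then $g(\C)\subset Y_0$.
\end{lem}

\begin{proof}
Write $g=s(\cdot,0)$.
Replace $s$ by $(t,(\tau,w))\mapsto s(t+\varepsilon\tau,\varepsilon w)$ with $\varepsilon>0$ small, and restrict the second variable to a suitable subspace.
We may then assume that $w\in\C^n$ and that $M(t)=\partial_ws(t,0)$ is invertible at $t=0$, hence outside a discrete set.

Fix $t_1\in\C$ and set $y=g(t_1)$.
Choose $t_0\neq t_1$ such that $M(t_0)$ is invertible and $g(t_0)$ lies in $Y_0$ in case (i), and in $\Omega(Y)$ in case (ii).
After a translation, $t_0=0$ and $s$ is defined for $|w|<c(1+|t|)^{-N}$ with some $c>0$.

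We choose a basis $e_1,\ldots,e_n$ of $\T_{g(0)}Y$ and holomorphic maps
\[
\Phi_j:\C^r\times\B^{n-r}\to Y,\qquad\Phi_j(0)=g(0),\qquad j=1,\ldots,n,
\]
which are locally biholomorphic at $0$, where $\B^{n-r}$ is the unit ball.
In case (i), let $e_j$ be the value of the field of a local spray, and restrict that spray to a local hypersurface transverse to $e_j$.
This gives $\Phi_j$ with $r=1$ and $(\dd\Phi_j)_0(\C\times\{0\})=\C e_j$.
In case (ii), take $r=n$, any basis, and any such maps.

{\em Step 1: deformations of $g|_{\C^*}$.}
Fix $j$.
Let $\chi_0$ be the local inverse of $\Phi_j$ near $g(0)$, and let $\chi_1$ be a chart at $y$ independent of $j$.
Take disjoint closed discs $D_0$ and $D_1$ centered at $0$ and $t_1$, so small that $g(D_i)$ lies in the domain of $\chi_i$ and $M$ is invertible on $(D_0\cup D_1)\setminus\{t_1\}$.
Let $A$ be the closure of $\PP^1\setminus(D_0\cup D_1)$, and put
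\[
\gamma_i(t,w)=\chi_i(s(t,w))-\chi_i(g(t)),\qquad M_i(t)=\partial_w\gamma_i(t,0)\qquad(t\in D_i).
\]
Consider the Banach space of triples $(w,p_0,p_1)$ of $\C^n$-valued functions on $A$, $D_0$ and $D_1$, with boundary values of H\"older class $C^{1/2}$, such that:
\begin{itemize}
\item $w$ is holomorphic in the interior of $A$, and $w(t)=O(|t|^{-N})$ at infinity;
\item $p_0$ and $p_1$ are holomorphic in the open discs, except that the first $r$ components of $p_0$ may have a pole of order at most $N+1$ at $0$.
\end{itemize}
Near the origin of this space, the formula
\[
\Psi(w,p_0,p_1)=\bigl((\gamma_i(\cdot,w)-p_i)|_{\partial D_i}\bigr)_{i=0,1}
\]
defines a holomorphic map to $C^{1/2}(\partial D_0\cup\partial D_1,\C^n)$.
We have $\Psi(0)=0$ and $\dd\Psi_0(w,p_0,p_1)=(M_iw-p_i)_i$.

This differential has a bounded right inverse.
Indeed, given $(f_0,f_1)$, the Cauchy integral and the Plemelj--Privalov theorem yield $M_i^{-1}f_i=w-u_i$ on $\partial D_i$, where $w$ is holomorphic inside $A$ with $w(\infty)=0$, and $u_i$ is holomorphic inside $D_i$.
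In case (ii), we subtract from $w$, $u_0$ and $u_1$ the terms of order less than $N$ in the expansion of $w$ in powers of $1/t$.
Then $(w,M_0u_0,M_1u_1)$ is a preimage of $(f_0,f_1)$.
By the implicit function theorem, $\Psi^{-1}(0)$ is near $0$ a complex Banach manifold with tangent space $\ker\dd\Psi_0$.

For a small $\lambda=(w,p_0,p_1)\in\Psi^{-1}(0)$, set
\[
G_\lambda(t)=
\begin{cases}
s(t,w(t)),&t\in A\setminus\{\infty\},\\
\Phi_j(\chi_0(g(t))+p_0(t)),&t\in D_0\setminus\{0\},\\
\chi_1^{-1}(\chi_1(g(t))+p_1(t)),&t\in D_1.
\end{cases}
\]
These expressions are defined, because the maximum principle shows that $t^Nw$, $p_1$ and the last $n-r$ components of $p_0$ are uniformly small.
They agree on the two circles.
Hence $G_\lambda:\C^*\to Y$ is holomorphic, and it depends holomorphically on $\lambda$.

{\em Step 2: first jets at $t_1$.}
For an affine map $\pi:\C\to\C^n$, consider the Laurent expansion
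\[
t^NM_1(t)^{-1}\pi(t)=R(t)+(t-t_1)q+O((t-t_1)^2),
\]
where $R$ is a polynomial in $1/(t-t_1)$.
Write $q=\sum_jq_j$ with $M(0)q_j\in\C e_j$, and put
\[
w_*(t)=t^{-N}R(t),\qquad w_j(t)=t^{-N-1}t_1(t-t_1)q_j.
\]
These functions depend linearly on $\pi$, are holomorphic on $A$, and are $O(|t|^{-N})$ at infinity.
Near $t_1$ we have
\begin{equation}\label{eq:jets}
\begin{gathered}
M_1w_*=\pi+O(t-t_1),\qquad M_1w_j=O(t-t_1),\\
M_1\Bigl(w_*+\sum_jw_j\Bigr)=\pi+O((t-t_1)^2).
\end{gathered}
\end{equation}
At $0$ their poles have order at most $N+1$.
In case (i), $w_*$ has no pole at $0$, and in the chart defined by $\Phi_j$ the residue of $M_0w_j$ lies in $\C\times\{0\}$.
Thus, in the construction of Step 1 with index $j$, the triple $(w,M_0w,M_1w)$ lies in $\ker\dd\Psi_0$ for $w=w_*$ and for $w=w_j$.
Let $\Lambda_j\subset\Psi^{-1}(0)$ be a small finite-dimensional submanifold through $0$ which is tangent to these triples for all $\pi$.

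By \eqref{eq:jets} with $\pi$ constant, the evaluation $\Lambda_j\to Y$, $\lambda\mapsto G_\lambda(t_1)$, is a submersion.
Let $\Lambda_j'$ be its fiber over $y$.
A local section $\sigma$ of the evaluation through $\lambda\in\Lambda_j'$ gives the local spray $(v,\tau)\mapsto G_{\sigma(v)}(t_1e^\tau)$.
Therefore $G_\lambda'(t_1)\in\cD_y$ for all $\lambda\in\Lambda_j'$.
Differentiate this relation at $\lambda=0$, and identify $\T_yY$ with $\C^n$ by $\chi_1$.
We find that $(M_1w)'(t_1)\in\cD_y$ whenever $w\in\{w_*,w_j\}$ and $(M_1w)(t_1)=0$.
For $\pi(t)=(t-t_1)v$ with $v\in\C^n$, this applies to all of $w_*,w_1,\ldots,w_n$, and by \eqref{eq:jets} the resulting vectors add up to $v$.
Hence $y\in Y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:propagation}]
Let $h:V\times\C\to Y$ be a local spray with $V\subset Y_0$ connected.
Each curve $h(v,\cdot)$ is tempered of exponent $0$ and meets $Y_0$.
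By case (i) of Lemma \ref{lem:puncture}, $h$ takes values in one component of $Y_0$.
So Theorem \ref{thm:adgwx} applies to each component of $Y_0$ and shows that it is Oka.
An Oka manifold is dominable at every point, hence $Y_0=\Omega(Y)$.
The remaining assertion is case (ii) of Lemma \ref{lem:puncture}, since the exponent of a thin spray can always be increased to an integer.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We glue two transverse thin sprays along a line.
The gluing of two transverse strips in \cite{OAI} corresponds to exponent zero on a surface.
To reach the borderline $ab=1$, we work with almost periodic functions.

\begin{lem}\label{lem:saddle}
Let $a>0$.
Assume that there are thin sprays of exponents $a$ and $1/a$ at $y\in Y$ whose core spaces span $\T_yY$.
Then there is a local spray at $y$ whose field vanishes at $y$ and has invertible linear part there.
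\end{lem}

\begin{proof}
Choose linear coordinates $z=(z',z'')\in\C^k\times\C^l$ on $\T_yY$ such that $\C^k\times\{0\}$ lies in the first core space and $\{0\}\times\C^l$ in the second.
Precomposing the sprays with suitable linear maps, we obtain for some $c>0$ holomorphic maps
\[
s_1:\{|z''|<c(1+|z'|)^{-a}\}\to Y,\qquad s_2:\{|z'|<c(1+|z''|)^{-1/a}\}\to Y
\]
which send $0$ to $y$ and whose differentials at $0$ are the identity.
Let $\gamma=s_2^{-1}\circ s_1$ near $0$.

Let $\cW$ be the Banach algebra of functions $\sum_{\nu\in\R}c_\nu e^{\nu\zeta}$ of $\zeta\in i\R$ with finite norm $\sum|c_\nu|$.
We call $\nu$ a frequency of such a function if $c_\nu\neq0$.
Let $X_1\subset\cW^n$ consist of those $u=(u',u'')$ for which the frequencies of $u'$ are at most $1$ and those of $u''$ are at most $-a$.
Define $X_2$ in the same way with ``at least'' in place of ``at most''.
The map $(u_1,u_2)\mapsto\gamma\circ u_1-u_2$ from a neighborhood of $0$ in $X_1\times X_2$ to $\cW^n$ is holomorphic.
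Its differential at $0$ is $(u_1,u_2)\mapsto u_1-u_2$.
Splitting the frequencies gives a bounded right inverse, and the kernel consists of the pairs with $u_1=u_2=(e^\zeta z',e^{-a\zeta}z'')$.
The implicit function theorem therefore yields solutions of $\gamma\circ u_1^z=u_2^z$, holomorphic in small $z\in\C^n$, with
\[
u_i^z=(e^\zeta z',e^{-a\zeta}z'')+O(|z|^2)\quad\text{in }X_i.
\]

The function $u_1^z$ extends holomorphically to $\re\zeta>0$, and $u_2^z$ to $\re\zeta<0$.
On the respective closed half-plane, the components of each satisfy
\[
|u'(\zeta)|\leq\varepsilon e^{\re\zeta},\qquad|u''(\zeta)|\leq\varepsilon e^{-a\re\zeta},\qquad\varepsilon=O(|z|).
\]
Hence $|u''|(1+|u'|)^a\leq\varepsilon(1+\varepsilon)^a$ on the right half-plane, and $|u'|(1+|u''|)^{1/a}\leq\varepsilon(1+\varepsilon)^{1/a}$ on the left one.
For small $z$ we can thus define
\[
G(z,\zeta)=
\begin{cases}
s_1(u_1^z(\zeta)),&\re\zeta\geq0,\\
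s_2(u_2^z(\zeta)),&\re\zeta\leq0.
\end{cases}
\]
The two expressions agree on $i\R$, so $G$ is holomorphic.
Moreover $G(0,\cdot)=y$, and $\partial_zG(0,\zeta)$ is the map $z\mapsto(e^\zeta z',e^{-a\zeta}z'')$.
If $\sigma$ is the local inverse of $G(\cdot,0)$, then $(v,\zeta)\mapsto G(\sigma(v),\zeta)$ is a local spray.
Its field vanishes at $y$ and has the linear part $z\mapsto(z',-az'')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication $(1)\implies(2)$ holds because an Oka manifold is dominable at every point.

$(2)\implies(3)$.
Only dominability has to be shown.
Increasing the exponents, we may assume that $a>0$ and $b=1/a$.
Choose $y\in Y$ with $\dim\cD_y$ maximal.
Fields which form a basis of $\cD_y$ then also form a basis of $\cD_v$ for $v$ near $y$, so $\cD$ is a holomorphic subbundle of $\T Y$ near $y$.
Let $\xi$ be the field given by Lemma \ref{lem:saddle}.
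In coordinates centered at $y$, we have $\xi(\varepsilon z)/\varepsilon\in\cD_{\varepsilon z}$.
Letting $\varepsilon\to0$, we see that $\cD_y$ contains the image of the linear part of $\xi$.
Hence $y\in Y_0=\Omega(Y)$.

$(3)\implies(1)$.
Every vector $\dd s_0(v,0)$ in the core space of a thin spray $s$ is the initial velocity of a tempered curve.
Indeed, $(\tau,(t,w))\mapsto s(\tau v+\varepsilon t,\varepsilon w)$ is a thin spray for small $\varepsilon>0$.
Suppose that $\Omega(Y)\neq Y$.
Since $\Omega(Y)$ is open and nonempty, it contains a relatively compact ball $B$ of some chart with a boundary point $y\notin\Omega(Y)$.
By Theorem \ref{thm:propagation}, no tempered curve through $y$ meets $B$.
The velocities at $y$ of all these curves therefore lie in the complex tangent hyperplane of $\partial B$, contrary to (3).
So $\Omega(Y)=Y$, and $Y$ is Oka.

Finally, let $ab>1$.
Choose positive integers $k,l$ with $k/l<a$ and $l/k<b$, and set $n=k+l$.
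Both $2l(1+a)$ and $2k(1+b)$ exceed $2n$.
By Lemma \ref{lem:unavoidable}, there is a closed discrete set $S\subset\C^n$ such that $Y=\C^n\setminus S$ is not dominable and $\sum_{p\in S}(1+|p|)^{-\beta}<\infty$ for $\beta=2l(1+a)$ and $\beta=2k(1+b)$.
Given $y\in Y$, take random unitary coordinates $(z',z'')\in\C^k\times\C^l$ centered at $y$.
For $p\in S$, the probability that $|p''|\leq|p|^{-a}$ is $O(|p|^{-2l(1+a)})$.
Almost surely, this inequality holds for only finitely many $p\in S$, and $p''\neq0$ for all $p\in S$.
Then $S$ misses $\{|z''|<c(1+|z'|)^{-a}\}$ for small $c>0$.
In the same way, $S$ almost surely misses $\{|z'|<c(1+|z''|)^{-b}\}$ for small $c>0$.
Thus $Y$ satisfies Condition $\Ell(a,b)$.
\end{proof}

The proof shows that the exponents in (2) may also depend on the point.

\section{Applications}\label{sec:applications}

We deduce Corollary \ref{cor:torus} from the following statement.

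\begin{prop}\label{prop:torus}
Let $Z$ be a closed analytic subset of codimension at least two in a complex torus $T$, and let $f:T\setminus Z\to Y$ be holomorphic.
Assume that every point of $Y$ outside a set of zero $(2n-1)$-dimensional Hausdorff measure is the image of a point at which $f$ is a submersion.
If $Y$ is dominable, then it is Oka.
\end{prop}

\begin{proof}
Lift $Z$ and $f$ to the universal cover $\C^N$ of $T$, keeping the notation.
Fix a point $x\notin Z$ at which $f$ is a submersion.
A compact analytic set of dimension at most $N-2$ is covered by $O(\varepsilon^{4-2N})$ balls of radius $\varepsilon$.
So for $r\geq1$, the part $Z_r$ of $Z$ within distance $2r$ of $x$ is covered by $O(r^{2N}\varepsilon^{4-2N})$ such balls centered on $Z$.
The unit vectors $v$ for which $x+\C v$ passes within $\varepsilon$ of one given ball form a set of measure $O(\varepsilon^{2N-2})$.
Hence those for which it passes within $\varepsilon$ of $Z_r$ form a set of measure $O(r^{2N}\varepsilon^2)$.
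Take $r=2^j$ and $\varepsilon=r^{-N-1}$.
By the Borel--Cantelli lemma, for almost every $v$ there is $c>0$ with
\[
\dist(x+tv,Z)\geq c(1+|t|)^{-N-1},\qquad t\in\C.
\]
For these $v$, the map $(t,w)\mapsto f(x+tv+cw)$ is a thin spray at $f(x)$.

The image of $f$ is dense, so $f^{-1}(\Omega(Y))$ is a nonempty open set.
We can therefore choose $v$ as above such that $x+\C v$ meets this set.
Theorem \ref{thm:propagation} gives $f(x)\in\Omega(Y)$, and Theorem \ref{thm:adgwx} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
Let $Y$ be dominable.
In case (3), apply Proposition \ref{prop:torus} to the identity.
In case (1), apply it to the given map, with $Z$ its indeterminacy locus.
The points of $Y$ which are not images of submersive points then lie in a proper analytic subset.
In case (2), we use two results of Campana.
A dominable compact K\"ahler manifold is special \cite[Corollary 8.11]{Cam}, and the Albanese map of a special manifold is surjective with connected fibers \cite[Proposition 5.3]{Cam}.
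This map is also generically finite here, so it is bimeromorphic and case (1) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:examples}}\label{sec:examples}

We shall use the H\'enon map $(z,w)\mapsto(w,w^2+z/2)$.
The origin is an attracting fixed point, so its basin $\mathcal{A}$ is biholomorphic to $\C^2$ \cite[Appendix]{RR}.
Points with $|w|\geq\max\{|z|,3\}$ escape to infinity, hence
\begin{equation}\label{eq:basin}
\mathcal{A}\subset\{|w|<\max\{|z|,3\}\}.
\end{equation}
The Green function $G^+\geq0$ of this map is continuous and plurisubharmonic.
It is at most $\log^+|(z,w)|+O(1)$, and it vanishes exactly at the points with bounded forward orbit \cite{BS}.
We first record that the decay rate in Theorem \ref{thm:propagation} is optimal.

\begin{ex}\label{ex:rate}
Let $\varepsilon:[0,\infty)\to(0,1]$ be continuous with $r^N\varepsilon(r)\to0$ as $r\to\infty$ for every $N$.
Fix $0<c<G^+(0,3)$, and let $Y$ be the component of $\{G^+<c\}\cup\{|z|<\varepsilon(|w|)\}$ which contains the line $\{z=0\}$.
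This line meets $\mathcal{A}\subset\Omega(Y)$, but $(0,3)\notin\Omega(Y)$.

Indeed, let $F=(z,w):\C^2\to Y$ be holomorphic with $F(0)=(0,3)$, and set $U=\{G^+\circ F>c\}$.
If $U=\C^2$, then $z$ is bounded, hence constant.
Otherwise, for each $N$ the function $\log|z|+N(G^+\circ F-c)$ is bounded above on $U$ and negative near $\partial U$.
Its positive part, extended by zero, is a bounded plurisubharmonic function on $\C^2$, so it vanishes.
Letting $N\to\infty$ gives $z=0$.
\end{ex}

\subsection{A dominable Oka-1 manifold which is not Oka}

We adapt the construction of unavoidable sets by Rosay and Rudin \cite[\S4]{RR} to maps which are controlled only where a given plurisubharmonic function is positive.
We write $B(x,r)$ for an open ball and $JF$ for the Jacobian determinant of $F$.
A map $F$ is {\em nondegenerate} if $JF\not\equiv0$.

\begin{prop}\label{prop:rr}
Let $u\geq0$ be a continuous plurisubharmonic function on $\C^n$.
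There is a closed discrete subset $S$ of $\C^n$, contained in $\{u>0\}$, such that $u\circ F=0$ for every nondegenerate holomorphic map $F:\C^n\to\C^n\setminus S$.
\end{prop}

\begin{proof}
For each integer $j\geq1$ there is $c_j\in(0,1)$ with the following property.
\begin{enumerate}
\item[$(*)$] Let $F:\C^n\to\C^n$ be holomorphic, and let $U$ be a component of $B(0,r)\cap\{u\circ F>1/(j+1)\}$ on which $|F|\leq j+1$.
If $x\in U$, $u(F(x))>1/j$ and $B(x,\eta)\subset B(0,r)$, then $|F|\leq j+1$ on $B(x,c_j\eta)$.
\end{enumerate}
To see this, let $v$ equal $u\circ F-1/(j+1)$ on $U$ and zero elsewhere.
It is plurisubharmonic on $B(0,r)$ and at most $m_j=\max_{|z|\leq j+1}u(z)$.
Suppose that $|F(x')|>j+1$ with $|x'-x|<\eta$.
By the maximum principle, the complex line through $x$ and $x'$ contains a curve from $x'$ to $\partial B(x,\eta)$ on which $|F|>j+1$, and hence $v=0$.
Beurling's projection theorem \cite[Chapter III, \S9]{GM} gives
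\[
\frac1j-\frac1{j+1}\leq v(x)\leq Cm_j\sqrt{|x'-x|/\eta}
\]
with an absolute constant $C$.
This proves $(*)$.

Fix an integer $k\geq1$, and put $R=2(k+1)/c_k$ and $R_j=(2-1/j)R$.
Consider entire maps $F$ with
\begin{equation}\label{eq:normalized}
|F(0)|<k,\qquad u(F(0))>1/k,\qquad|JF(0)|=1.
\end{equation}
For $j>k$, let $U_j$ be the component of $B(0,R_j)\cap\{u\circ F>1/j\}$ containing $0$, and let $(P_j)$ be the statement that $|F|<j$ on $U_j$.
We construct a finite set $S_{k,j}$ in $W_j=\{u>0\}\cap\{j-1<|z|<j+1\}$ such that $(P_{j+1})$ implies $(P_j)$ for all such $F$ which omit $S_{k,j}$.

Assume $(P_{j+1})$ and put $\rho=c_j(R_{j+1}-R_j)$.
By $(*)$, we have $|F|\leq j+1$ on $B(x,\rho)$ for every $x\in U_j$.
Let $J(x)$ be the supremum of $|JF|$ on $B(x,\rho/8)$.
If $x,x'\in U_j$ and $|x-x'|<\rho/8$, then by Montel's theorem and the identity theorem, a positive lower bound for $J(x)$ implies one for $J(x')$, uniformly in $F$.
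Each $x\in U_j$ is joined to $0$ by a chain in $U_j$ with steps shorter than $\rho/8$.
In a shortest such chain, the points of even index are at least $\rho/8$ apart, so its length is bounded in terms of $n$ and $R/\rho$.
Hence $J\geq\kappa$ on $U_j$ for some $\kappa>0$ independent of $F$.

If $(P_j)$ fails, there is $x\in U_j$ with $|F(x)|=j$.
Then $F(x+\cdot)$ belongs to the compact family of holomorphic maps $f:B(0,\rho)\to\C^n$ with
\[
|f|\leq j+1,\qquad|f(0)|=j,\qquad u(f(0))\geq1/j,\qquad\sup_{B(0,\rho/8)}|Jf|\geq\kappa.
\]
Each member of this family takes some value in $W_j$ at a regular point, and all nearby maps take the same value.
By compactness, a finite set $S_{k,j}\subset W_j$ meets the image of every member.
This is the required set.

The union $S$ of all $S_{k,j}$ with $j>k\geq1$ is closed and discrete.
Let $F$ be a nondegenerate map omitting $S$ with $u\circ F\not\equiv0$.
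After an affine change of the variable, \eqref{eq:normalized} holds for some $k$.
Since $F$ is bounded on $B(0,2R)$, the statement $(P_j)$ is true for large $j$, and by descending induction it is true for $j=k+1$.
Now $(*)$ with $j=k$ and $x=0$ gives $|F|\leq k+1$ on $B(0,c_kR)$.
Thus $\|\dd F_0\|\leq1/2$, which contradicts $|JF(0)|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}\,(1)]
Apply Proposition \ref{prop:rr} to $u(z)=G^+(z_1,z_2)$.
The manifold $\C^n\setminus S$ contains $\mathcal{A}\times\C^{n-2}\cong\C^n$, but it is not dominable at any point where $u>0$.
It is Oka-1, as is the complement of any closed analytic subset of codimension at least two in $\C^n$ \cite[Corollary 2.9]{AF}.
\end{proof}

\subsection{An exceptional set of dimension $2n-1$}

We start with a thin Sierpi\'nski carpet in the square $Q=[0,1]^2\subset\C$.
Put $s_0=1$ and $s_j=s_{j-1}/(1000(j+2))$, and call $Q$ the square of level $0$.
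Divide each square of level $j-1$ into $1000^2$ cells of side $(j+2)s_j$.
From each cell remove the concentric open square of side $js_j$, called a {\em hole of level $j$}.
The remaining frame consists of $4(j+1)$ squares of side $s_j$, and these are the squares of level $j$.
Let $O$ be the union of all holes.

There are at most $4000^j/s_j$ squares of level $j$, and $\log(1/s_j)/j\to\infty$.
Hence the carpet $Q\setminus O$ has Hausdorff dimension one.
We note that $\log(1/s_j)=O(j^2)$, and that
\begin{equation}\label{eq:holes}
\diam H\leq2js_j,\qquad\dist(H,H')\geq s_j
\end{equation}
if $H$ is a hole of level $j$ and $H'\neq H$ is a hole of level at most $j$.

Next we define a pseudometric which collapses the holes.
Set $\rho_j=s_j/100$ and $R_0=Q\times Q$.
For $j\geq1$, let $R_j$ be the set of pairs $(p,q)\in Q\times Q$ such that either $|p-q|\leq\rho_j$, or $p$ and $q$ lie within $\rho_j$ of one hole of level at most $j$.
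Then $R_{j+1}\circ R_{j+1}\circ R_{j+1}\subset R_j$.
Indeed, a step in $R_{j+1}$ either has length at most $s_j/500$, or has both ends within $\rho_{j+1}$ of a hole of level at most $j$.
Three steps of the first kind cover a distance less than $\rho_j$.
If the second kind occurs in a chain of three steps, then by \eqref{eq:holes} only one such hole is involved, and both ends of the chain lie within $2s_j/500+\rho_{j+1}\leq\rho_j$ of it.

The metrization lemma \cite[Chapter 6, Lemma 12]{Kel} now provides a pseudometric $d\leq1$ on $Q$ with
\begin{equation}\label{eq:metric}
R_j\subset\{d<2^{-j}\}\subset R_{j-1},\qquad j\geq1.
\end{equation}
Points of the same hole are at distance zero, so $d(H,H')$ is defined for holes.
It is positive for $H\neq H'$, because the centers of $H$ and $H'$ are not related by $R_j$ for large $j$.

\begin{lem}\label{lem:separation}
Let $j\geq1$, and let $H$ and $H'$ be holes with $d(H,H')\geq2^{-j}$.
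Let $A$ and $B$ be the unions of the holes at $d$-distance less than $2^{-j-2}$ from $H$ and from $H'$, respectively.
After possibly exchanging $A$ and $B$, there is a complex affine function $\lambda$ such that
\[
\re\lambda\geq1\text{ on }A,\qquad\re\lambda\leq0\text{ and }|\lambda|\leq6(j+1)\text{ on }B,\qquad|\lambda|\leq4/s_{j+1}\text{ on }Q.
\]
\end{lem}

\begin{proof}
Put $i=j+1$, and pick $p\in H$ and $q\in H'$.
By \eqref{eq:metric}, $(p,q)\notin R_j$.
At most one hole of level at most $i$ lies within $\rho_i$ of $p$.
Let $A_0$ be its closure if it exists, and $A_0=\{p\}$ otherwise.
Every point of $A$ is related to $p$ by $R_i$, so $A$ lies in the closed $2\rho_i$-neighborhood $A_1$ of $A_0$.
Define $B_0$ and $B_1$ in the same way from $q$.
We claim that $\delta=\dist(A_0,B_0)$ satisfies
\[
\delta\geq s_i,\qquad\min\{\diam A_0,\diam B_0\}\leq2i\delta.
\]
If $A_0$ and $B_0$ both come from holes, these holes are distinct since $(p,q)\notin R_i$, and the claim follows from \eqref{eq:holes}.
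Otherwise we may assume that $B_0=\{q\}$, and only the first inequality needs proof.
Suppose that $\delta<s_i$.
If $A_0$ comes from a hole of level at most $j$, then $p$ and $q$ lie within $\rho_j$ of that hole.
If not, then $|p-q|\leq\rho_i+2is_i+s_i\leq\rho_j$.
Both cases contradict $(p,q)\notin R_j$.

Thus the compact convex sets $A_1$ and $B_1$ are at distance at least $\delta/2$, and one of them, say $B_1$, has diameter at most $3i\delta$.
Let $p_1\in A_1$ and $q_1\in B_1$ be a closest pair, and take $\lambda(w)=(w-q_1)/(p_1-q_1)$.
\end{proof}

A {\em comb of length $X$} is the rectangle $(0,X)\times(0,1)\subset\C$ with finitely many slits $\alpha=[x_\alpha,X)\times\{y_\alpha\}$ of distinct heights removed.
The two horizontal sides are also counted as slits, with $x_\alpha=0$.

\begin{lem}\label{lem:comb}
There is an absolute constant $C$ with the following property.
Let $\varphi$ be a holomorphic map from a comb of length $X$ to $Q$.
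Assume that for each slit $\alpha$, all cluster values of $\varphi$ on $\alpha$ lie in one hole $H_\alpha$.
Then
\[
d(H_\alpha,H_\beta)\leq C\Bigl(\frac{y_\alpha-y_\beta}{X-x}\Bigr)^2\qquad\text{whenever }\max\{x_\alpha,x_\beta\}\leq x<X.
\]
\end{lem}

\begin{proof}
We take $C=\kappa_0^{-2}$, where $\kappa_0\leq1/16$ is a small absolute constant specified below.
We argue by induction on the number of slits whose heights lie strictly between $y_\alpha$ and $y_\beta$.
Put $h=|y_\alpha-y_\beta|$ and $\kappa=h/(X-x)$.
Since $d\leq1$, we may assume that $0<\kappa<\kappa_0$.
Set $c=\sqrt\kappa$ and $x'=x+c(X-x)/2$.
Let $\Gamma$ be the set of slits $\gamma$ strictly between $\alpha$ and $\beta$ with $x_\gamma\leq x'$.

Suppose first that some $\gamma\in\Gamma$ satisfies $|y_\gamma-y_\alpha|=\theta h$ with $c\leq\theta\leq1-c$.
Apply the induction hypothesis at $x'$ to the pairs $(\alpha,\gamma)$ and $(\gamma,\beta)$.
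Since $\theta^2+(1-\theta)^2\leq1-c$, we obtain
\[
d(H_\alpha,H_\beta)\leq C\kappa^2\,\frac{\theta^2+(1-\theta)^2}{(1-c/2)^2}\leq C\kappa^2.
\]

In the remaining case, which includes the start of the induction, the height of each $\gamma\in\Gamma$ differs by less than $ch$ from $y_\alpha$ or from $y_\beta$.
Suppose that $d(H_\alpha,H_\beta)>C\kappa^2$, and choose $j\geq1$ with $2^{-j}\leq C\kappa^2<2^{1-j}$.
By the induction hypothesis, the $d$-distance from $H_\gamma$ to $H_\alpha$ or $H_\beta$, respectively, is at most $2c^2C\kappa^2<2^{-j-2}$.
Let $\lambda$ be given by Lemma \ref{lem:separation} for $H_\alpha$ and $H_\beta$, and put
\[
f=\lambda\circ\varphi,\qquad M=6(j+1),\qquad T=4/s_{j+1},\qquad K=15M^2,\qquad\ell=1/(4\sqrt\kappa).
\]
As $C\geq1$, we have $j\leq1+2\log_2(1/\kappa)$.
Hence $K$ and $\log T$ are $O(\log^2(1/\kappa))$, with constants independent of $\kappa_0$.
We fix $\kappa_0$ so small that $\kappa<\kappa_0$ implies
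\begin{equation}\label{eq:small}
4Te^{-\ell/2}\leq M,\qquad4Kc+8Ke^{-\ell/4}\leq1/8,\qquad\ell>16K.
\end{equation}

A complex affine coordinate $\xi+i\eta$ turns the rectangle between $\alpha$ and $\beta$ over $(x,x')$ into $\{|\xi|<\ell,\ 0<\eta<1\}$.
Its slits, including the horizontal sides, lie in $\{\eta<c\}$ or in $\{\eta>1-c\}$.
After a rotation by $\pi$ if necessary, $\re f\geq1$ on the lower slits, while $\re f\leq0$ and $|f|\leq M$ on the upper ones.
Everywhere $|f|\leq T$.

We use the positive harmonic functions $b_r=2\cosh\xi\cos\eta/\cosh r$.
They satisfy $b_r\geq1$ for $|\xi|=r$, and $b_r\leq4e^{-r/2}$ for $|\xi|\leq r/2$.
The maximum principle gives $\re f\geq-M-Tb_\ell$, so $\re f\geq-2M$ for $|\xi|\leq\ell/2$.
On this part, put $L=5M^2$ and
\[
g=\frac{Lf}{L+f}=L-\frac{L^2}{L+f}=f-\frac{f^2}{L+f}.
\]
Then $|g|\leq3L=K$.
Moreover, $\re g\geq L/(L+1)\geq3/4$ on the lower slits, and $\re g\leq M^2/(L-M)\leq1/4$ on the upper ones.
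A second application of the maximum principle gives
\[
\frac34-4K\eta-2Kb_{\ell/2}\leq\re g\leq\frac14+4K(1-\eta)+2Kb_{\ell/2}.
\]
By \eqref{eq:small}, for $|\xi|\leq\ell/4$ we get $\re g\geq5/8$ on $\eta=c$ and $\re g\leq3/8$ on $\eta=1-c$.
The rectangle $[-\ell/4,\ell/4]\times[c,1-c]$ meets no slit, so the integral of $g$ over its boundary vanishes.
The horizontal sides contribute at least $\ell/8$ to the real part of this integral, and the vertical sides at most $2K$ in absolute value.
This contradicts $\ell>16K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}\,(2)]
It suffices to treat $n=2$ and then to take the product with $\C^{n-2}$.
With $\Delta$ the unit disc and $Q^\circ$ the interior of $Q$, set
\[
Y'=\{(z,w)\in\C^2:|z|>1\text{ or }w\in O\},\qquad Y=Y'\cup(\Delta\times Q^\circ).
\]
The set $E=Y\setminus Y'=\Delta\times(Q^\circ\setminus O)$ is closed in $Y$ and has Hausdorff dimension three.

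We first show that $Y'$ is Oka.
By \eqref{eq:basin}, the map $(z,w)\mapsto(z,w_0+\varepsilon w)$ sends $\mathcal{A}$ into $Y'$ if $w_0\in O$ and $\varepsilon>0$ is small.
Hence $\Omega(Y')\neq\emptyset$.
The lines $\{z\}\times\C$ with $|z|>1$ and $\C\times\{w\}$ with $w\in O$ are tempered curves in $Y'$.
They cover $Y'$, and each line of the first kind meets each line of the second.
By Theorem \ref{thm:propagation}, $\Omega(Y')=Y'$ and $Y'$ is Oka.

Suppose that $Y$ is Oka.
Take holes $H\neq H'$ and an affine function $\varphi_0$ with $\varphi_0(-1/2)\in H$ and $\varphi_0(1/2)\in H'$.
The map $t\mapsto(2t,\varphi_0(t))$ sends $[-1,1]$ into $Y$.
Approximate it closely on $[-1,1]$ by an entire map $(z,\varphi):\C\to Y$.
Let $I$ be the largest open real interval around $0$ on which $|z|<1$.
Its endpoints are near $\pm1/2$, so $\varphi$ maps them into $H$ and $H'$.

For a large generic $R$, consider the component of $\{|z(t)|<1,\ |t|<R\}$ which contains $I$.
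Its boundary is piecewise analytic, and by the maximum principle it is a Jordan domain.
The crosscut $I$ divides it into two Jordan domains, and we let $\Sigma$ be one of them.
Then $\varphi(\Sigma)\subset Q$.
Apart from $I$, the boundary of $\Sigma$ consists of finitely many arcs which lie alternately in $\{|z|=1\}$ and in $\{|t|=R\}$.
Each arc of the first kind is mapped by $\varphi$ into $O$, hence into one hole.
Arcs of the second kind occur since $H\neq H'$.

By the theorem on slit rectangles \cite[Chapter IV, Theorem 4.1]{GM}, there is a conformal map from $\Sigma$ onto a comb, continuous on $\overline\Sigma$, which takes $I$ to the left side, the arcs of the second kind to the right side, and the arcs of the first kind to the slits.
The length $X$ of the comb is the extremal distance in $\Sigma$ between $I$ and the arcs of the second kind.
Thus $X\geq(\log R)/(2\pi)$.
Lemma \ref{lem:comb}, applied to the two horizontal sides, gives $d(H,H')\leq C/X^2$.
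Letting $R\to\infty$, we obtain $d(H,H')=0$, a contradiction.
\end{proof}

\appendix
\section{A sparse unavoidable set}

Discrete sets which meet the image of every nondegenerate entire map were found by Rosay and Rudin \cite[Theorem 4.5]{RR} (see also Gruman \cite{Gru}).
In Section \ref{sec:main} we need such a set with controlled growth, so we include a construction.

\begin{lem}\label{lem:unavoidable}
For each $\delta\in(0,1]$ there is a closed discrete set $S\subset\C^n$ with $\sum_{p\in S}(1+|p|)^{-2n-\delta}<\infty$ which meets the image of every nondegenerate holomorphic map $\C^n\to\C^n$.
\end{lem}

\begin{proof}
Let $S$ be a Poisson point process with intensity $\mu=(1+|z|)^{\delta/2}\dd V$.
The sum in the statement has finite expectation, so it is almost surely finite.

For an integer $D$, let $\cP_D$ be the set of polynomial maps $\C^n\to\C^n$ of degree at most $D^3$ whose coefficients lie in $e^{-D^4}\Z[i]$ and have modulus at most $e^{D^4}$.
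It has at most $\exp(D^{3n+5})$ elements when $D$ is large.
For $P\in\cP_D$, put
\[
X_{P,D}=P(\{x:|x|<1+1/D,\ |JP(x)|>e^{-D}\}).
\]
The probability that $S$ misses this set is $\exp(-\mu(X_{P,D}))$.
By the Borel--Cantelli lemma, we can fix $S$ with finite sum such that, for all large $D$, it meets every $X_{P,D}$ with $\mu(X_{P,D})\geq D^{3n+6}$.

Let $F$ be nondegenerate.
We may assume that $JF(0)\neq0$.
The mean $A(r)$ of $\log(1+|F|)$ over the sphere of radius $r$ increases to infinity.
There are arbitrarily large $r$ with $A(r+r/A(r))\leq2A(r)$, since otherwise iteration would make $A$ unbounded on a bounded interval.
Fix such a large $r$, and put $A=A(r)$, $f(x)=F(rx)$ and $D=\lceil A^{2n+1}\rceil$.
The Poisson integral gives $\log(1+|f|)=O(A^{2n})$ for $|x|\leq1+1/(2A)$.
Hence $|f|\leq e^D$ for $|x|\leq1+4/D$.
Rounding the coefficients of the Taylor polynomial of degree $D^3$, we find $P\in\cP_D$ with $|P-f|\leq e^{-D^2}$ for $|x|\leq1+2/D$.

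We claim that $X_{P,D}\subset F(\C^n)$.
The first and second derivatives of $P$ have norm at most $e^{2D}$ for $|x|\leq1+3/(2D)$.
If $|x|<1+1/D$ and $|JP(x)|>e^{-D}$, the least singular value of $\dd P_x$ is therefore at least $e^{-2nD}$.
On the sphere of radius $\rho=e^{-(2n+2)D}$ about $x$, we get $|P-P(x)|\geq\rho e^{-2nD}/2>e^{-D^2}$.
By Rouch\'e's theorem, $f$ takes the value $P(x)$.

By B\'ezout's theorem, each point has at most $D^{3n}$ regular preimages under $P$.
Changing variables and comparing $P$ with $f$, we obtain for large $D$
\[
D^{3n}\mu(X_{P,D})\geq\int_{|x|<1+1/D}(1+|f|)^{\delta/2}|Jf|^2\,\dd V-1.
\]
By Jensen's inequality and subharmonicity, the mean of the integrand over any sphere of radius at least $1$ about the origin is at least $e^{\delta A/2}|JF(0)|^2$.
The integral is thus at least $ce^{\delta A/2}/D$ with $c>0$ independent of $r$.
This exceeds any fixed power of $D$ when $r$ is large.
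Hence $S$ meets $X_{P,D}\subset F(\C^n)$.
\end{proof}

\end{document}
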